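\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem*{bthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\La}{\Lambda}
\newcommand{\kl}{[\![}
\newcommand{\kr}{]\!]}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title[Subgroups of finitely presented soluble pro-$p$ groups]{Tame Iwasawa modules and subgroups of finitely presented soluble pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finitely generated metabelian pro-$p$ group is known to embed in a finitely presented metabelian one. For odd $p$ we prove embedding theorems in every derived length. A countably based soluble pro-$p$ group embeds in a finitely presented soluble pro-$p$ group if it has a torsion normal subgroup with finitely generated abelian quotient. The same holds if it has an abelian normal subgroup whose quotient is finitely generated and is of finite rank, or torsion-free metabelian, or residually torsion-free nilpotent. Our main tool is an exterior algebra which, as a module over a suitable soluble group, is finitely presented and has a finitely generated tensor square. The case of an arbitrary soluble pro-$p$ group remains open.
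\end{abstract}

\maketitle

\section{Introduction}

A celebrated theorem of Baumslag \cite{bau} and Remeslennikov \cite{rem1} says that every finitely generated metabelian group is a subgroup of a finitely presented metabelian group. They asked what happens in derived length three, see \cite[Problem (S8)]{bms}. The metabelian theorem also holds for pro-$p$ groups, by work of Remeslennikov \cite{rem2} and King \cite{king1}, and Kochloukova and Pinto \cite{kp1} extended it to the properties $FP_m$. This raises the problem whether \emph{every soluble pro-$p$ group with a countable base embeds in a finitely presented soluble pro-$p$ group.} No recursiveness condition is to be expected here, since a pro-$p$ relator can carry an infinite amount of information.

We know of no published embedding theorem of this kind beyond the metabelian case. What is known about finitely presented soluble pro-$p$ groups consists largely of restrictions. Wilson \cite{wil} proved that an open subgroup of index $n$ in such a group needs only $O(\sqrt n)$ generators, and that every normal subgroup with quotient $\zp$ is finitely generated. Further restrictions in the nilpotent-by-abelian case are given in \cite{bk} and \cite{kp2}. In this paper we solve the problem for two large classes, each containing groups of every derived length. We assume throughout that $p$ is odd and that all pro-$p$ groups are countably based.

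\begin{bthm}[Theorem \ref{main1}]
Let $H$ be a soluble pro-$p$ group with a torsion normal subgroup $K$ such that $H/K$ is finitely generated abelian. Then $H$ embeds in a finitely presented soluble pro-$p$ group.
\end{bthm}

\begin{bthm}[Theorem \ref{main2}]
Let $H$ be a soluble pro-$p$ group with an abelian normal subgroup $B$. Suppose that $H/B$ is finitely generated, and that it is of finite rank, or torsion-free metabelian, or residually torsion-free nilpotent. Then $H$ embeds in a finitely presented soluble pro-$p$ group.
\end{bthm}

Nothing is assumed about the module $B$ or about the extension class. In particular $B$ need not be finitely generated, and its torsion may be unbounded. Since $H$ itself need not be finitely generated, we obtain universal groups in the spirit of Higman \cite{hig}. For instance, given $d$ and $e$, a single finitely presented soluble pro-$p$ group contains all pro-$p$ groups of derived length $d$ and exponent $p^e$ (Corollary \ref{universal}).

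These results fall short of a complete solution. They leave out the prime $2$, and they do not cover groups such as $\zp\wr(C_p\wr\zp)$, in which an infinite torsion factor acts faithfully on a torsion-free one. See Question \ref{question}.

The proofs use modules over the completed group algebras of groups of infinite rank. Borrowing a word from Bieri and Strebel \cite{bs}, we call a pair $(G,V)$ \emph{tame} if $G$ is a finitely presented soluble pro-$p$ group, $V$ is a finitely presented $\zp\kl G\kr$-module, and the completed tensor square of $V$ is finitely generated for the diagonal action. In this case $V\rtimes G$ is finitely presented. We give two constructions of tame pairs. The first, in section \ref{exterior}, collects tensor powers of all degrees in one tame module. The second, in section \ref{products}, uses a single relation to turn infinitely many quotients into submodules:

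\begin{bthm}[Theorem \ref{prod}]
Let $(G,V)$ be tame, and let $L_1,L_2,\dots$ be quotients of $V$ which are finitely generated over $\zp$. Then there is a tame pair $(G\times\Delta,M)$ such that $\prod_\nu L_\nu$ is a $G$-submodule of $M$.
\end{bthm}

In sections \ref{admissible} and \ref{embedding} we alternate these constructions, adding one abelian factor of $H$ at a time.

\medskip
{\sc Convention.} Subgroups and submodules are closed, maps are continuous, and generation is meant topologically. A $G$-module is a countably based compact $\zp\kl G\kr$-module. It is \emph{small} if it is finitely generated over $\zp$. Tensor, exterior and symmetric powers are completed and taken over $\zp$, and $V_N$ denotes the $N$-coinvariants of $V$. We refer to \cite{rz} and \cite{ddms} for background.

\section{Tame modules}\label{tame}

We shall use the following standard facts. By Nakayama's lemma, if $N$ is normal in $G$, a $G$-module $V$ is finitely generated if and only if $V_N$ is finitely generated over $G/N$. Finitely presented modules are closed under extensions and induction. A surjection from a finitely generated module onto a finitely presented one has finitely generated kernel. If $G$ has $d$ generators, every small module $L$ is finitely presented, in view of the exact sequence
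\[\zp\kl G\kr^d\otimes L\to\zp\kl G\kr\otimes L\to L\to0.\]
Finally, a finitely generated pro-$p$ group is finitely presented if and only if its second homology group with coefficients in $\zp$ is finitely generated. The criterion in (ii) below is familiar from King's work \cite{king2}.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] If $(G,V)$ and $(G',V')$ are tame, then so are
\[(G,V^m\oplus\zp^n),\qquad (G\times G',V\otimes V'),\qquad (G\times G',V\oplus V'),\]
and so is $(G,V/U)$ for any finitely generated submodule $U$.
\item[(ii)] Let $(G,A\oplus V)$ be tame. Then $A\rtimes G$ is finitely presented, and $(A\rtimes G,V)$ is tame, where $A$ acts trivially on $V$.
\item[(iii)] If $U\subseteq W$ are $G$-modules and $(G,U\oplus W/U)$ is tame, then $(G,W)$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A presentation of $V\otimes V'$ is obtained by tensoring presentations, and $V\oplus V'$ is a direct summand of $(V\oplus\zp)\otimes(V'\oplus\zp)$. The rest is clear.

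(ii) The group $A\rtimes G$ is finitely generated and soluble. In the Hochschild--Serre spectral sequence, the terms contributing to its second homology are $H_2(G,\zp)$, $H_1(G,A)$ and $(\wedge^2A)_G$. All three are finitely generated over $\zp$ by hypothesis. Let $I_A\subseteq\zp\kl A\kr$ be the augmentation ideal. The induced module $\zp\kl A\kr\otimes V$ is finitely presented, and it maps onto $V$ with kernel $I_A\otimes V$. This kernel is finitely generated, because its $A$-coinvariants are $A\otimes V$.

(iii) The module $W\otimes W$ has a finite filtration whose factors are quotients of the four tensor products formed from $U$ and $W/U$.
\end{proof}

Our first example is the pro-$p$ form of Baumslag's device, compare \cite{king1}. Let $\La=\zp\kl t\kr$ and $T=\zp^2$, and let $\chi:T\to\La^\times$ send the two basis elements to $1+t$ and $1-t$. Then $T$ acts on $\La$ through $\chi$, and $T^r$ acts on $\La_r=\La^{\otimes r}=\zp\kl t_1,\dots,t_r\kr$.

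\begin{lem}\label{baumslag}
For every finitely generated $\La_r$-module $M$, the pair $(T^r,M)$ is tame.
\end{lem}

\begin{proof}
The noetherian ring $\zp\kl T\kr$ maps onto $\La$, so $\La$ is finitely presented. We have $(1\pm t)(1\pm t')-1=\pm(t+t')+tt'$. As $p$ is odd,
\[(\La\otimes\La)_T=\zp\kl t,t'\kr/(t+t',tt')\cong\zp[t]/(t^2).\]
Thus $(T,\La)$ is tame, and Lemma \ref{basic}(i) gives the general case.
\end{proof}

To prove finite presentability we shall pass to leading terms. Let $A=A_1\oplus\dots\oplus A_n$ be a direct sum of $G$-modules, and let $S$ be its symmetric algebra, graded so that $A_j$ has degree $j$. Let $M=\prod_{s\ge0}M_s$ be an $A\rtimes G$-module in which each $M_s$ is $G$-stable and
\[(a-1)M_s\subseteq M_{\ge s+j}\qquad\text{for }a\in A_j.\]
The component $M_s\to M_{s+j}$ of $a-1$ depends additively on $a$. These components make $\gr M=\bigoplus M_s$ a graded $S$-module.

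\begin{lem}\label{graded}
Suppose that $M_0$ is finitely presented over $G$ and that $S\otimes M_0\to\gr M$ is onto. If the kernel of this map is generated under $S$ and $G$ by finitely many homogeneous elements, then $M$ is finitely presented over $A\rtimes G$.
\end{lem}

\begin{proof}
Let $F^s\subseteq\zp\kl A\kr$ be the ideal generated by the products $\prod(a_i-1)$, where the $a_i$ are homogeneous of total degree at least $s$. The induced module $\Phi=\zp\kl A\kr\otimes M_0$ is finitely presented, and its submodules $\Phi^s=F^s\Phi$ have zero intersection. We have surjections
\[S\otimes M_0\to\gr\,\Phi\to\gr M.\]
By successive approximation $\Phi^s$ maps onto $M_{\ge s}$ for all $s$. Hence the kernel $J$ of $\Phi\to M$ satisfies $\gr J=\ker(\gr\,\Phi\to\gr M)$. By hypothesis $\gr J$ is generated under $S$ and $G$ by finitely many homogeneous elements. Lifts of these elements generate $J$, again by successive approximation.
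\end{proof}

\section{Exterior algebras}\label{exterior}

The definition of a tame pair controls only the tensor square. We first show that any prescribed number of tensor powers can be controlled after enlarging the module and the group.

Let $G$ be finitely generated and let $V$ be a finitely generated $G$-module. Let $E=\zp^m$ be the trivial module with basis $e_1,\dots,e_m$, and put
\[P=E\oplus V,\qquad A=\Hom(E,V)\cong V^m.\]
Then $P$ is an $A\rtimes G$-module, where $a\in A$ acts by $(e,v)\mapsto(e,v+a(e))$.

\begin{lem}\label{machine}
For $n<m$ the module $P^{\otimes n}$ is finitely presented over $A\rtimes G$.
\end{lem}

\begin{proof}
Give $A$ degree $1$, and grade $P^{\otimes n}$ by the number of factors from $V$. The leading term of $a\in A$ acts by the Leibniz rule. Let $a_i(v)\in A$ send $e_i$ to $v$ and the other basis vectors to $0$. For $J=(j_1,\dots,j_n)$ put $e_J=e_{j_1}\otimes\dots\otimes e_{j_n}$, and let $J[l\to f]$ arise from $J$ by replacing the $l$th entry by $f$. Let $N$ be the quotient of the $S$-module $S\otimes E^{\otimes n}$ by the relations
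\begin{equation}\label{rename}
a_i(v)\,e_J=\sum_{l:\,j_l=i}a_f(v)\,e_{J[l\to f]},\qquad f\text{ not an entry of }J.
\end{equation}
They hold in $P^{\otimes n}$. They depend linearly and $G$-equivariantly on $v$, so finitely many of them generate the others under $G$. By Lemma \ref{graded} it suffices to show that $\pi:N\to P^{\otimes n}$ is bijective.

Let $x$ be a pure tensor with factors $v_l\in V$ at the places $l$ of some set $\Sigma$, and factors $e_{j_l}$ at the other places. For $l\in\Sigma$ choose labels $j_l$ which differ from each other and from the $j_l$ with $l\notin\Sigma$. Put
\[\sigma(x)=\prod_{l\in\Sigma}a_{j_l}(v_l)\cdot e_J\in N.\]
By \eqref{rename} and the commutativity of $S$, this element does not change if one label is replaced by an index not occurring in $J$. Since $m>n$, there is always such an unused index. Any two choices of labels are connected by these moves: to give a place its new label, first move the place currently holding that label, if any, to an unused index. So $\sigma(x)$ is well defined. It is multilinear and continuous in the $v_l$, and thus gives a map $\sigma:P^{\otimes n}\to N$ with $\pi\sigma=\mathrm{id}$.

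It remains to see that $\sigma$ is onto. Its image contains $N_0$. To compute $a_i(v)\sigma(x)$, choose all labels different from $i$ and apply \eqref{rename}. Each resulting term is the value of $\sigma$ on a pure tensor. Hence the image of $\sigma$ is stable under $S$, and it equals $N$.
\end{proof}

Now let $(G,V)$ be tame and take $m=9$. We put
\[G_1=A\rtimes G,\qquad C=P^{\otimes2}\oplus P^{\otimes4},\qquad G^\#=C\rtimes G_1,\]
and consider the even part of the exterior algebra,
\[R=R(V)=\prod_{s\ge0}R_s,\qquad R_s=\wedge^{2s}P.\]
It is a commutative ring on which $G_1$ acts by automorphisms, and $1+R_{\ge1}$ is an abelian pro-$p$ group. As $y^2=0$ for $y\in P$, we have $(1+xy)(1+x'y)=1+(x+x')y$. The same argument applies to each variable, and to products of four factors. We therefore get a $G_1$-equivariant homomorphism
\[u:C\to1+R_{\ge1}\]
with $u(x\otimes y)=1+xy$ and $u(x\otimes y\otimes z\otimes w)=1+xyzw$. Letting $c\in C$ act by multiplication with $u(c)$, we make $R$ a $G^\#$-module. If $L$ is a quotient of $V$, then $R(L)$ is a quotient of this $G^\#$-module.

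\begin{prop}\label{spinor}
The pair $(G^\#,R(V))$ is tame.
\end{prop}

\begin{proof}
The group $G_1$ is finitely presented by Lemma \ref{basic}. The pair $(G_1,C)$ is tame by Lemma \ref{machine}, applied with $n\le8$. So $G^\#$ is finitely presented and soluble.

We apply Lemma \ref{graded} with $P^{\otimes2}$ in degree $1$ and $P^{\otimes4}$ in degree $2$. Write $[x,y]$ and $[x,y,z,w]$ for pure tensors regarded as elements of $S$. The map $S\to\gr R$ is onto and kills
\[[x,y]+[y,x],\qquad [x,y][z,w]+[x,z][y,w],\qquad [x,y,z,w]-[x,y][z,w].\]
These elements generate the kernel. Indeed, modulo them the part of $S$ of degree $s$ is a quotient of $P^{\otimes2s}$ in which exchanging two adjacent factors changes the sign. Since $p$ is odd, it is a quotient of $\wedge^{2s}P$. The listed elements span images of $P^{\otimes2}$ and $P^{\otimes4}$, which are finitely generated over $G_1$. Thus $R$ is finitely presented.

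Finally, $(R\otimes R)_C$ is the quotient of the ring $R\otimes R$ by the ideal $\mathfrak a$ generated by all $u(c)\otimes u(c)-1$. For $\omega=xy$ and $\eta=zw$, the ideal of leading terms of $\mathfrak a$ contains
\[\omega\otimes1+1\otimes\omega\qquad\text{and}\qquad\omega\eta\otimes1+1\otimes\omega\eta.\]
Modulo the elements of the first kind, the second equals $2\omega\eta\otimes1$. So the ideal of leading terms contains everything of degree at least $2$, and by successive approximation so does $\mathfrak a$. Hence $(R\otimes R)_C$ is a quotient of $\zp\oplus R_1\oplus R_1$, which is finitely generated over $G_1$.
\end{proof}

\begin{rem}\label{two}
For $p=2$ and infinite $V/2V$ the proposition is false. In that case $u(c)^2\equiv1$ modulo $2$, so multiplication maps $(R\otimes R)_C$ onto $R/2R$, and this is not finitely generated over $G_1$.
\end{rem}

\section{Infinite products as submodules}\label{products}

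In this section we need a tame module with infinitely many independent fixed vectors. The following example is modelled on Abels' group \cite{abe}.

\begin{lem}\label{abels}
There is a tame pair $(\Delta_0,V_0)$ such that $V_0$ is a free $\La$-module of rank $4$, the action of $\Delta_0$ is $\La$-linear, and some member $y$ of a $\La$-basis is fixed by $\Delta_0$.
\end{lem}

\begin{proof}
Let $\chi_1,\chi_2:T^2\to\La^\times$ be $\chi$ composed with the two projections. Write $\La(\psi)$ for $\La$ with $T^2$ acting through a character $\psi$. Put
\[V_0=\La[u_1,u_2]/(u_1^2,u_2^2),\qquad y=u_1u_2.\]
Let $T^2$ act on the summands $\La$, $\La u_1$, $\La u_2$, $\La y$ through
\[\chi_1^{-1}\chi_2^{-1},\qquad\chi_2^{-1},\qquad\chi_1^{-1},\qquad1\]
respectively. Let $(f_1,f_2)\in D=\La(\chi_1)\oplus\La(\chi_2)$ act by multiplication with $(1+f_1u_1)(1+f_2u_2)$. This defines an action of $\Delta_0=D\rtimes T^2$, a group which is finitely presented by Lemmas \ref{basic} and \ref{baumslag}.

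Grade $V_0$ by the degree in $u_1,u_2$, and let $W=\La(\chi_1^{-1}\chi_2^{-1})$ be its part of degree $0$. Write $x_i(f)$ for $f\in\La(\chi_i)$, viewed in the symmetric algebra $S$ of $D$. The kernel of $S\otimes W\to\gr V_0$ is generated by the elements
\[x_i(f)\otimes h-x_i(1)\otimes fh,\qquad x_i(f)x_i(g)\otimes h\qquad(i=1,2).\]
Indeed, modulo these, every element is a sum of terms $\mu\otimes h$ with $\mu$ one of $1$, $x_1(1)$, $x_2(1)$, $x_1(1)x_2(1)$. The listed elements lie in images of the modules $\La(\chi_i)^{\otimes j}\otimes W$ with $j=1,2$. Taking coinvariants under the factor of $T^2$ on which $\chi_i$ is trivial replaces $W$ by $\zp$. So these modules are finitely generated by Lemma \ref{baumslag}. As $\zp\kl T^2\kr$ is noetherian, Lemma \ref{graded} shows that $V_0$ is finitely presented.

Write $t',u_1',u_2'$ for the variables in the second factor of the ring $V_0\otimes V_0$. Its $D$-coinvariants form the quotient by the elements
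\[(1+f(t)u_i)(1+f(t')u_i')-1.\]
Taking $f=\pm1$ gives $u_i'=-u_i$, and then $f=t$ gives $(t-t')u_i=0$. Hence $(V_0\otimes V_0)_D$ is a quotient of
\[(W\otimes W)\oplus\La(\chi_1^{-1}\chi_2^{-2})\oplus\La(\chi_1^{-2}\chi_2^{-1})\oplus\La(\chi_1^{-1}\chi_2^{-1}).\]
The first summand is finitely generated by Lemma \ref{baumslag}, and the other three are cyclic.
\end{proof}

\begin{thm}\label{prod}
Let $(G,V)$ be tame and let $L_1,L_2,\dots$ be small quotients of $V$. Then there are a tame pair $(G\times\Delta,M)$ and an embedding of $G$-modules
\[\iota:\prod_\nu L_\nu\to M.\]
Moreover, for each $\nu$ the $G\times\Delta$-module $M$ has a quotient $M_\nu$ which, as a $G$-module, is a finite direct sum of copies of $L_\nu$. The composite $\prod_\mu L_\mu\to M_\nu$ is the projection to $L_\nu$ followed by the inclusion of one of these copies.
\end{thm}

\begin{proof}
Let $\Delta=\Delta_0^\#$ and $R=R(V_0)$. The vectors $y_i=t^iy$, $i\ge0$, are fixed by $\Delta_0$. The elements $\xi_i=y_{2i}y_{2i+1}\in R$ have square zero. Since $1+\xi_i=u(y_{2i}\otimes y_{2i+1})$, multiplication by $\xi_i$ is the action of an element of $\zp\kl\Delta\kr$.

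Each $L_\nu$ is finitely presented, so the kernel of $V\to L_\nu$ has finitely many generators $v_{\nu j}$, $1\le j\le r_\nu$, where we take $r_\nu\ge1$. Choose pairwise distinct elements $a_\nu,b_\nu,d_{\nu j}$ among the $\xi_i$, and put
\[g_{\nu j}=a_\nu d_{\nu j}\prod_{\mu<\nu}b_\mu,\qquad
f_{\nu j}=b_\nu\prod_{l\ne j}d_{\nu l}\prod_{\mu<\nu}a_\mu,\qquad
z_\nu=\prod_ld_{\nu l}\prod_{\mu\le\nu}a_\mu b_\mu.\]
Then
\begin{equation}\label{orth}
f_{\nu j}\,g_{\nu j}=z_\nu,\qquad f_{\nu j}\,g_{\mu l}=0\quad\text{for }(\mu,l)\ne(\nu,j).
\end{equation}
Indeed, the second product is divisible by $a_\mu^2$ if $\mu<\nu$, by $b_\nu^2$ if $\mu>\nu$, and by $d_{\nu l}^2$ if $\mu=\nu$. (These monomials form a system of cross-intersecting pairs in the sense of Bollob\'as \cite{bol}; the link with exterior algebras goes back to Lov\'asz \cite{lov}.)

The degrees of $g_{\nu j}$ and $z_\nu$ tend to infinity with $\nu$, so the series
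\[\rho=\sum_{\nu,j}v_{\nu j}\otimes g_{\nu j}\]
converges in $V\otimes R$. Let $M$ be the quotient of $V\otimes R$ by the $G\times\Delta$-submodule generated by $\rho$. The pair $(G\times\Delta,M)$ is tame by Proposition \ref{spinor} and Lemma \ref{basic}(i). By \eqref{orth} we have $f_{\nu j}\rho=v_{\nu j}\otimes z_\nu$, so these elements vanish in $M$. Therefore the map
\[\prod_\nu V\to M,\qquad(x_\nu)\mapsto\sum_\nu x_\nu\otimes z_\nu,\]
induces a $G$-homomorphism $\iota:\prod L_\nu\to M$.

Fix $\nu$. Let $I$ be the finite set of those $i$ for which $y_i$ occurs in $z_\nu$, and let $n>\max I$. Let $U_\nu$ be the quotient of $V_0/t^nV_0$ by the span of the $y_i$ with $i\notin I$. It is a $\Delta_0$-module, free of finite rank over $\zp$, and the $y_i$ with $i\in I$ are part of a basis. So $R(U_\nu)$ is free of finite rank, and the image of $z_\nu$ is part of a basis. For $\mu\ne\nu$ the elements $d_{\mu l}$ map to zero in $R(U_\nu)$, and hence so do $g_{\mu l}$ and $z_\mu$. It follows that $\rho$ maps to zero in
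\[M_\nu=L_\nu\otimes R(U_\nu).\]
Thus $M_\nu$ is a quotient of $M$, in which $\iota((x_\mu))$ becomes $x_\nu\otimes z_\nu$. This proves the last assertion, and with it the injectivity of $\iota$.
\end{proof}

\section{Admissible groups}\label{admissible}

In this section $k$ is $\fp$ or $\zp$, and a \emph{lattice} is a module which is free of finite rank over $k$. A sequence $(X_\nu)$ of modules over a pro-$p$ group $Q$ is called \emph{realizable} if there is a tame pair $(G,V)$ with $Q\le G$ such that each $X_\nu$ embeds, as a $Q$-module, in a small quotient $L_\nu$ of $V$. It is \emph{$k$-realizable} if the $L_\nu$ can be chosen to be lattices.

\begin{lem}\label{tensor}
Let $(G,V)$ be tame. Suppose that each $X_\nu$ is a quotient of a finite direct sum of tensor products of lattice quotients of $V$, the empty product being $k$. Then the sequence of $G$-modules $(X_\nu)$ is realizable. If all $X_\nu$ are lattices, it is $k$-realizable.
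\end{lem}

\begin{proof}
Put $V^+=V\oplus\zp$. We use the tame pair
\[\big((G\times\Delta_0)^\#,\;R(V^+\otimes V_0)\big).\]
Fix $X=X_\nu$. Let $L$ be the image of $V^+$ in the direct sum of $k$ and the finitely many lattices used to build $X$. Then $L$ is a lattice which maps onto each of these and onto $k$. So for suitable $r,s\ge1$ we have $X=Y/N$ with $Y=(L^{\otimes2s})^r$.

Let $n=2rs$ and $L'=L\otimes V_0/t^nV_0$. Then $R'=k\otimes R(L')$ is a lattice quotient of $R(V^+\otimes V_0)$. The submodule $\bigoplus_{i<n}L\otimes t^iy\cong L^n$ is a $k$-direct summand of $L'$. Grouping its $n$ summands into $r$ blocks of size $2s$, we identify $Y$ with a $G$-submodule of $\wedge^{2s}(L^n)$ which is a $k$-direct summand of $R'_s$.

Consider the groups which generate $(G\times\Delta_0)^\#$. Both $\Delta_0$ and $\Hom(E,V^+\otimes V_0)$ preserve the grading of $R'$ and act trivially on $Y$. The group $G$ preserves the grading and $N$. The group $C$ acts through $1+R'_{\ge1}$. Hence $N\oplus R'_{>s}$ is a submodule of $R'$. The quotient by it contains $X$ as a $G$-submodule, and as a $k$-module it is the direct sum of $X$ and a free module of finite rank.
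\end{proof}

If $X$ is a $Q$-module over $k$, then $X\rtimes Q$ acts on the \emph{affine module} $k\oplus X$ by $(x,q)(c,v)=(c,cx+qv)$. This action is faithful if that of $Q$ on $X$ is.

\begin{lem}\label{affine}
Let $(X_\nu)$ be a realizable sequence of $Q$-modules. Then $Q^*=(\prod X_\nu)\rtimes Q$ embeds in a finitely presented soluble pro-$p$ group. If $(X_\nu)$ is $k$-realizable, then so is the sequence of $Q^*$-modules $(k\oplus X_\nu)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{prod} to the quotients $L_\nu\supseteq X_\nu$. Then $Q^*$ is a subgroup of $G^*=M\rtimes(G\times\Delta)$. By Lemma \ref{basic} this group is finitely presented, and it forms a tame pair with the affine module $\zp\oplus M$. If $L_\nu$ is a lattice, then $k\oplus M_\nu$ is a lattice quotient of $\zp\oplus M$. It contains $k\oplus X_\nu$ as a $Q^*$-submodule, by the last assertion of Theorem \ref{prod}.
\end{proof}

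We call $Q$ \emph{$k$-admissible} if there is a tame pair $(G,V)$ with $Q\le G$ such that every non-trivial element of $Q$ acts non-trivially on some lattice quotient of $V$. This property passes to subgroups. It holds whenever $Q$ has a $k$-realizable sequence of modules on whose product it acts faithfully.

\begin{prop}\label{finite}
If $Q$ is $k$-admissible, then every sequence of finite $k\kl Q\kr$-modules is realizable. For $k=\fp$ it is $\fp$-realizable.
\end{prop}

\begin{proof}
Let $(G,V)$ be as in the definition, and let $Y$ be a finite $k\kl Q\kr$-module, killed by $p^n$. It suffices to embed $Y$ in a $G$-module of the kind considered in Lemma \ref{tensor}.

By compactness there is a finite direct sum $L$ of lattice quotients of $V$ such that the action on $Y$ factors through the image $\bar Q$ of $Q$ in $GL(L)$. Let $\bar G$ be the image of $G$. Choose an open normal subgroup $U$ of $\bar G$ such that $U\cap\bar Q$ acts trivially on $Y$. We let groups act on functions by right translation. Then $Y$ embeds in a finite sum of copies of $\Map(\bar QU/U,k/p^n)$, and this is a $Q$-direct summand of the $G$-module
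\[\mathcal F=\Map(\bar G/U,k/p^n).\]
So it is enough to treat $\mathcal F$.

Let $\mathcal P_s$ be the $k$-module of functions on $\bar G$ spanned by the products of at most $s$ matrix entries. It is a quotient of a finite direct sum of tensor powers of $L$. If $k=\fp$ and $s$ is large, $\mathcal P_s$ consists of all functions on the finite group $\bar G$, and we are done.

Let $k=\zp$, and let $\mathcal P'_s$ be the module of $\zp$-valued functions in $\mathcal P_s[1/p]$. It is the unit ball of a norm on a finite-dimensional space, so $p^a\mathcal P'_s\subseteq\mathcal P_s$ for some $a$. The quotient $\mathcal P'_s/p^n\mathcal P'_s$ is a module of functions $\bar G\to\mathbb Z/p^n$. Each element of $\mathcal F$ extends to a locally constant function on $\mathrm{End}(L)$. By Mahler's theorem this is the reduction of a $\zp$-valued polynomial function with coefficients in $\qp$. Hence, for large $s$,
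\[\mathcal F\subseteq\mathcal P'_s/p^n\mathcal P'_s\cong p^a\mathcal P'_s/p^{a+n}\mathcal P'_s\subseteq\mathcal P_s/p^{a+n}\mathcal P'_s.\qedhere\]
\end{proof}

\begin{cor}\label{extension}
Let $B$ be an abelian normal subgroup of $H$, and put $Q=H/B$.
\begin{enumerate}
\item[(i)] If $Q$ is $\zp$-admissible, then $H$ embeds in a finitely presented soluble pro-$p$ group.
\item[(ii)] If $Q$ is $\fp$-admissible and $B$ is killed by $p$, then $H$ is $\fp$-admissible.
\end{enumerate}
\end{cor}

\begin{proof}
Write $H$ as the inverse limit of a sequence of finite quotients $H_\nu$. Let $B_\nu$ be the image of $B$ in $H_\nu$, and put
\[Q_\nu=H_\nu/B_\nu,\qquad Y_\nu=\Map(Q_\nu,B_\nu\oplus\fp).\]
The Kaloujnine--Krasner embedding $H_\nu\to Y_\nu\rtimes Q_\nu$ is compatible with the projections to $Q_\nu$. So $H$ embeds in $(\prod Y_\nu)\rtimes Q$. This group acts faithfully on $\prod(k\oplus Y_\nu)$, where $k=\zp$ in (i) and $k=\fp$ in (ii). Both claims now follow from Proposition \ref{finite} and Lemma \ref{affine}.
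\end{proof}

It remains to exhibit admissible groups.

\begin{prop}\label{base}
\begin{enumerate}
\item[(i)] The group $\zp^r$ is $\fp$-admissible.
\item[(ii)] Soluble pro-$p$ groups of finite rank are $\zp$-admissible.
\item[(iii)] Let $Q$ be finitely generated, with a torsion-free abelian normal subgroup $A$ such that $\Gamma=Q/A\cong\zp^r$. Then $Q$ is $\zp$-admissible.
\end{enumerate}
\end{prop}

\begin{proof}
We regard $\zp^r$ as the subgroup of $T^r$ generated by the basis elements which act as $1+t_1,\dots,1+t_r$. Then $\zp\kl\zp^r\kr=\La_r$.

(i) Use the tame pair $(T^r,\La_r)$ and the finite quotients of $\La_r/p\La_r$.

(ii) Such a group $Q$ is finitely presented and has a faithful $\zp$-lattice $L$, see \cite[Chapters 4 and 7]{ddms}. The pair $(Q,L)$ is tame.

(iii) The Magnus embedding \cite{rem2} realizes $Q$ inside $M\rtimes\Gamma$, where $M=(I_Q)_A$ and $I_Q$ is the augmentation ideal of $\zp\kl Q\kr$. The $\La_r$-module $M$ is finitely generated. It has no $p$-torsion, by the exact sequence $0\to A\to M\to I_\Gamma\to0$. Adding a summand $\La_r$, we may assume that $\Gamma$ acts faithfully on it. By Lemmas \ref{baumslag} and \ref{basic} the pair $(M\rtimes T^r,\zp\oplus M)$ is tame.

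It suffices to check that every non-zero $x\in M$ survives in a lattice quotient of $M$. Let $\mathfrak n$ be a maximal ideal of $\La_r[1/p]$ containing the annihilator of $x$. By Krull's intersection theorem, $x\notin\mathfrak n^jM[1/p]$ for some $j$. The domain $\La_r/(\mathfrak n\cap\La_r)$ is finite over $\zp$, as is well known from the Weierstrass preparation theorem. So the image of $M$ in $M[1/p]/\mathfrak n^jM[1/p]$ is a lattice.
\end{proof}

\begin{prop}\label{unipotent}
Let $\mathbf N_1,\mathbf N_2,\dots$ be unipotent algebraic groups over $\qp$ of derived length at most $d$, and let $N_\nu\le\mathbf N_\nu(\qp)$ be compact subgroups. Then $\prod N_\nu$ is $\zp$-admissible.
\end{prop}

\begin{proof}
We prove the following by induction on $d$. There are faithful algebraic representations of the $\mathbf N_\nu$, spanned by $N_\nu$-stable lattices, such that these lattices form a $\zp$-realizable sequence for $\prod N_\nu$. For $d=0$ this is clear.

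Let $\mathbf B_\nu$ be the $(d-1)$st derived group of $\mathbf N_\nu$, which is a vector group. Let $\mathbf Q_\nu=\mathbf N_\nu/\mathbf B_\nu$, and let $Q_\nu$ be the image of $N_\nu$. Let $(X_\nu)$ be the sequence for $\prod Q_\nu$ given by the induction hypothesis.

Fix $\nu$ and drop it from the notation. The exponential map provides a polynomial section $\theta$ of $\mathbf N\to\mathbf Q$, $h\mapsto\bar h$, with $\theta(1)=1$. The Kaloujnine--Krasner formula
\[c(h)(q)=\theta(q)\,h\,\theta(q\bar h)^{-1}\]
defines a cocycle $c:\mathbf N\to\qp[\mathbf Q]\otimes_{\qp}\mathbf B$, where $\mathbf Q$ acts on the coordinate ring $\qp[\mathbf Q]$ by right translation and trivially on the second factor. It is injective on $\mathbf B$, since $c(b)(1)=b$. As $c(h)(q)$ is polynomial in $(h,q)$, the values of $c$ lie in a finite-dimensional submodule $W$.

The ring $\qp[\mathbf Q]$ is generated by the matrix entries of the faithful unipotent representation $X[1/p]$. So $W=W_1/W_0$, where $W_0\subseteq W_1$ are submodules of a finite sum of tensor powers of $X[1/p]$. We use Chevalley's trick. Let $m=\dim W_0$. A generator $\omega$ of $\wedge^mW_0$ is fixed by the unipotent group $\mathbf Q$. Hence $w\mapsto\omega\wedge w$ embeds $W$ in $\wedge^{m+1}W_1\subseteq W_1^{\otimes(m+1)}$. Thus $W\subseteq Y[1/p]$ for some finite direct sum $Y$ of tensor powers of $X$, which we may take to include $X$. After multiplying $c$ by a power of $p$ we have $c(N)\subseteq Y$. Then $h\mapsto(c(h),\bar h)$ embeds $N$ in $Y\rtimes Q$, and it makes $(\zp\oplus Y)[1/p]$ a faithful algebraic representation of $\mathbf N$.

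Now let $\nu$ vary. Each $X_\nu$ lies in a lattice quotient $L_\nu$ of one fixed tame module, so $Y_\nu$ lies in the corresponding sum of tensor powers of $L_\nu$. By Lemma \ref{tensor} the sequence $(Y_\nu)$ is $\zp$-realizable for $\prod Q_\nu$. By Lemma \ref{affine} the sequence $(\zp\oplus Y_\nu)$ is $\zp$-realizable for $\prod(Y_\nu\rtimes Q_\nu)$, and hence for its subgroup $\prod N_\nu$.
\end{proof}

\section{The embedding theorems}\label{embedding}

\begin{thm}\label{main1}
Let $p$ be odd, and let $H$ be a countably based soluble pro-$p$ group with a torsion normal subgroup $K$ such that $H/K$ is finitely generated abelian. Then $H$ embeds in a finitely presented soluble pro-$p$ group.
\end{thm}

\begin{proof}
Enlarging $K$, we may assume that $H/K\cong\zp^r$. A compact abelian torsion group has finite exponent. So the derived series of $K$ can be refined to a finite characteristic series with elementary abelian factors. By Proposition \ref{base}(i) and repeated use of Corollary \ref{extension}(ii), the group $H$ is $\fp$-admissible. In particular it is a subgroup of a finitely presented soluble pro-$p$ group.
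\end{proof}

\begin{thm}\label{main2}
Let $p$ be odd, and let $H$ be a countably based soluble pro-$p$ group with an abelian normal subgroup $B$. Suppose that $Q=H/B$ is finitely generated and satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $Q$ has finite rank;
\item[(ii)] $Q$ is torsion-free and metabelian;
\item[(iii)] $Q$ is residually torsion-free nilpotent.
\end{enumerate}
Then $H$ embeds in a finitely presented soluble pro-$p$ group.
\end{thm}

\begin{proof}
By Corollary \ref{extension}(i) the conclusion holds whenever $Q$ is $\zp$-admissible. In case (i) this is Proposition \ref{base}(ii).

In case (iii), $Q$ embeds in the product of countably many of its torsion-free nilpotent quotients. Each of these is a compact subgroup of its Mal'cev completion, a unipotent algebraic group over $\qp$ of the same derived length. So Proposition \ref{unipotent} applies.

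In case (ii), let $Q_1$ be the preimage in $Q$ of a torsion-free open subgroup of $Q/[Q,Q]$, and let $H_1$ be its preimage in $H$. By Proposition \ref{base}(iii) the group $Q_1$ is $\zp$-admissible. So $H_1$ embeds in a finitely presented soluble pro-$p$ group $G$. Then $H$ embeds in $G\wr(H/H_1)$, which is a finite extension of a finite direct power of $G$.
\end{proof}

\begin{cor}\label{universal}
\begin{enumerate}
\item[(i)] Given $d$ and $e$, there is a finitely presented soluble pro-$p$ group which contains every countably based pro-$p$ group of derived length at most $d$ and exponent dividing $p^e$.
\item[(ii)] Given $Q$ as in Theorem \ref{main2}, there is a finitely presented soluble pro-$p$ group which contains every countably based pro-$p$ group having an abelian normal subgroup with quotient $Q$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{main1} to the product of all finite groups of this kind, each taken countably often. For (ii), let $Y$ be the product of all finite $Q$-modules, each taken countably often. As in the proof of Corollary \ref{extension}, all the groups in question embed in $Y\rtimes Q$. Theorem \ref{main2} applies to this group.
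\end{proof}

Part (ii) of Corollary \ref{extension} can be iterated, but our argument does not allow us to iterate part (i). The reason is that for $k=\zp$ the modules produced by Proposition \ref{finite} are not lattices. The prime $2$ is excluded by Remark \ref{two}. Thus the following part of the problem is still open.

\begin{ques}\label{question}
Does the pro-$p$ wreath product $\zp\wr(C_p\wr\zp)$ embed in a finitely presented soluble pro-$p$ group? Do Theorems \ref{main1} and \ref{main2} hold for $p=2$?
\end{ques}

\end{document}
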